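# Coherent state mixtures for Gibbs states of large spins and lattice bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbs states of local qubit Hamiltonians are mixtures of product states above a temperature that does not depend on the volume. This paper treats the corresponding problem for large spins and for bosons, with coherent states as mixture components. In the normalization of the classical limit, we show that the Gibbs state of a spin-$S$ system with summable interactions is exactly such a mixture for $\beta\le cS$, in every volume. The order $S$ is optimal, and this range includes magnetically ordered phases. For the Bose–Hubbard model at high temperature $T$, the distance to mixtures of coherent states is $\exp(-\Theta(T))$ and the distance to separable states is $\exp(-\Theta(T\log^2T))$, up to a volume factor in the upper bounds.

## 1. Introduction

The statement that a quantum system behaves classically at positive temperature has been made precise in three ways. The first compares thermodynamic quantities with those of a classical model. For spins of large magnitude $S$ it goes back to Lieb (1973). Biskup et al. (2007) transfer chessboard proofs of phase transitions to the quantum model when $\beta\ll\sqrt S$, and Drago et al. (2024) study the limit of equilibrium states. The second asks that the Gibbs state $\rho_\beta=e^{-\beta H}/Z$ be *separable*, that is, in the closed convex hull of product states. The third is the strongest. A state is called *classical* if it is in the closed convex hull of products of coherent states (see Giraud et al., 2008, for spins). The quantum state is then an ordinary probability distribution on phase space.

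Bakshi et al. (2024) proved that Gibbs states of local qubit Hamiltonians are separable above a volume-independent temperature. Putterman et al. (2026) extended this theorem to long-range interactions, Kiani (2026) found the sharp threshold for Pauli Hamiltonians, and Ramkumar et al. (2025) gave a fermionic version. For $k$-body interactions between sites of dimension $q$, Kim et al. (2026) obtain separability for $\beta$ of order $(2q)^{-k}$. They note that this threshold vanishes as $q\to\infty$, and they leave infinite local dimension open.

For interacting bosons, the available high-temperature results concern clustering (Tong et al., 2024) or asymptotic expansions on a fixed graph (Ammari et al., 2024). Separability has been analysed for quadratic Hamiltonians (Anders and Winter, 2008; Mathé et al., 2026).

The aim of this paper is to determine when Gibbs states of large spins and of interacting lattice bosons are classical, with temperature ranges that do not depend on the volume. As far as we know, no earlier result gives a coherent state mixture in a range of $\beta$ that does not shrink with the local dimension. We obtain the optimal orders in both cases.

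The mixing density is found by deconvolution. Kiani (2026) and Kim et al. (2026) prove separability by expanding the Gibbs operator in a fixed family of product states and showing that the coefficients are positive. For coherent states, the functional giving these coefficients has a norm exponential in $S$, so it cannot be estimated directly. We show instead that deconvolution preserves the absence of complex zeros. For spins, the tools are the polarization argument of Hörmander (1954) and the contraction of Asano (1970), which was recently applied to quantum states by Wong et al. (2026).

For bosons, we use a scheme from the theory of Gaussian mixtures. The Gaussian kernel is inverted to high order while controlling the relative error, as in Kruijer et al. (2010), and the mixing measure is discretized by matching moments, as in Ghosal and van der Vaart (2001). What is needed here, and proved below, is a version that is exact and independent of the number of variables.

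The paper is organized as follows. The models and the main results are given in Section 2. The representation result for spins, the approximation result for bosons and the lower bounds are proved in Sections 3, 4 and 5 respectively. Two technical lemmas are postponed to Appendix A.

## 2. Main results

### 2.1 The two classes of models

**Spins.** Let $\Lambda$ be a finite set and $N=2S$. Each site carries the spin-$S$ space $\mathcal H_S$, identified with the symmetric subspace of $(\mathbb C^2)^{\otimes N}$. The normalized spin components $s^i=S^i/S$ are the restrictions of $N^{-1}\sum_j\sigma^i_j$. We consider self-adjoint Hamiltonians
$$H=\sum_\alpha h_\alpha\, s_{x_1}^{i_1}\cdots s_{x_m}^{i_m},$$
where $\alpha$ runs over finitely many words $((x_1,i_1),\dots,(x_m,i_m))$ of length $|\alpha|=m\ge1$. If $m_x(\alpha)$ is the number of occurrences of $x$ in $\alpha$, we set
$$\|h\|=\max_{x\in\Lambda}\sum_\alpha m_x(\alpha)\,|h_\alpha|\,256^{|\alpha|}.$$
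No geometry, symmetry or sign condition is imposed.

For $r\in\mathbb C^3$, let $p(r)=\big(\tfrac12(I+r\cdot\sigma)\big)^{\otimes N}$. For $\Omega\in\mathbb S^2$, the operator $p(\Omega)=|\Omega\rangle\langle\Omega|$ is the coherent state in the direction $\Omega$. Every operator $A$ on $\mathcal H_S^{\otimes\Lambda}$ can be written
$$A=(N+1)^{|\Lambda|}\int_{(\mathbb S^2)^\Lambda}[A](\Omega)\,\bigotimes_x p(\Omega_x)\,d\Omega ,\tag{1}$$
where $d\Omega$ is the uniform probability measure. There is a unique such function $[A]$ that is polynomial of degree at most $N$ in each $\Omega_x$, as the proof of Proposition 1 shows. It is called the upper symbol of $A$.

**Bosons.** Let $(\Lambda,E)$ be a finite graph with at least one edge and maximal degree at most $\Delta$. For $J,U>0$ and $\mu\in\mathbb R$, the Bose–Hubbard Hamiltonian is
$$H=-J\sum_{xy\in E}(a_x^*a_y+a_y^*a_x)+V,\qquad V=\sum_x\Big(\frac U2n_x(n_x-1)-\mu n_x\Big).$$
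The coherent states are the normalized versions of the vectors $e_\phi=\sum_\eta \phi^\eta(\eta!)^{-1/2}|\eta\rangle$, $\phi\in\mathbb C^\Lambda$, where $|\eta\rangle$ is the occupation basis. We write $d_{\rm cl}$ and $d_{\rm sep}$ for the trace norm distances to the classical and to the separable states, and we set $\ell=\log(1/\beta)$.

For bosons, the positive constants $c,C,\beta_0$ depend only on $J,U,\mu,\Delta$. The notation $o(\cdot)$ refers to $\beta\to0$, uniformly in the graph.

### 2.2 Representation result for spins

**Theorem 1.** *For every $S$ and every $\Lambda$, if $0\le\beta\|h\|\le S$, then $P_\beta=[e^{-\beta H}]$ is strictly positive. Hence $\rho_\beta$ is classical, with mixing density proportional to $P_\beta$. If moreover $\beta\|h\|\le S/2$ and $\Omega,\Omega'$ differ at a single site, then*
$$\left|\log\frac{P_\beta(\Omega)}{P_\beta(\Omega')}+\beta\big([H](\Omega)-[H](\Omega')\big)\right|\le\frac{6\beta^2\|h\|^2}{S}.\tag{2}$$

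*Sketch of the proof.* Each spin is split into $N$ qubits, and each qubit feels an interaction of size $\|h\|/N$. A polymer expansion then shows that the coherent state expectation of $e^{-\beta H}$ extends to a polynomial with no zero on a product of large complex balls. By Proposition 1, the upper symbol has no zero either. It equals $1$ at $\beta=0$, so it is positive.

**Remark 1.** By (2), the single-site conditional laws of the mixing measure are close to those of the classical Hamiltonian $[H]$, at fixed $S$ and in every volume. Classicality passes to marginals and to limits, so it also holds for thermodynamic limits of these states. The constant $256$ has not been optimized.

**Remark 2.** Separability between the sites for $\beta\|h\|\le cS$ can also be deduced from the long-range theorem of Putterman et al. (2026), by applying it to the qubits and projecting each site onto $\mathcal H_S$. That argument does not give classicality, since the projection of a product vector can be any vector of $\mathcal H_S$.

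### 2.3 Approximation result for bosons

**Theorem 2.** *For the Bose–Hubbard model and all $\beta\le\beta_0$,*
$$d_{\rm cl}(\rho_\beta)\le|\Lambda|\,e^{-c/\beta},\qquad d_{\rm sep}(\rho_\beta)\le|\Lambda|\,e^{-c\ell^2/\beta}.$$

*Sketch of the proof.* After truncating the occupation numbers at a level $M$, the coherent state kernel of $e^{-\beta H}$ is the moment generating function of a perturbed Gaussian law. Proposition 2 realizes these moments by a positive measure when $M$ is of order $1/\beta$. If the on-site interaction is first factored out, $M$ can be of order $\ell/\beta$. The truncation error is of order $e^{-c\beta M^2}$ per site.

### 2.4 Lower bounds

The orders obtained above cannot be improved.

**Theorem 3.**

*(a) Let $H=\sum_{xy}\mathbf S_x\cdot\mathbf S_y$ be the nearest-neighbour antiferromagnet on a $d$-dimensional torus of even side at least $4$. Then $\rho_\beta$ is not separable when $1/\beta<4dS/3$.*

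*(b) For the Bose–Hubbard model and all $\beta\le\beta_0$,*
$$d_{\rm cl}(\rho_\beta)\ge e^{-C/\beta},\qquad d_{\rm sep}(\rho_\beta)\ge e^{-C\ell^2/\beta}.$$
*These bounds already hold for the marginal on any site and on any edge, respectively.*

**Remark 3.** For the antiferromagnet, $\|h\|=6\cdot256^2\,dS^2$, so Theorem 1 applies when $T\ge6\cdot256^2\,dS$. The threshold temperatures for separability and for classicality are therefore both of order $dS$. A nearly linear growth in $S$ had been observed on chains with an energy witness by Hao and Zhu (2005). For $d\ge3$ and large $S$, the infrared bound of Dyson et al. (1978) gives Néel order up to temperatures of order $S^2$. The Gibbs state is thus exactly classical in a large part of the ordered phase.

## 3. Proof of the representation result

### 3.1 Deconvolution and zero-free regions

Let $B_R$ be the closed Euclidean ball of radius $R$ in $\mathbb C^3$, and let $a\cdot r$ be the bilinear product. A polynomial $f$ on $\mathbb C^3$ of degree at most $N$ has a unique polarization $\tilde f(r_1,\dots,r_N)$, which is symmetric, affine in each $r_j$, and equal to $f(r)$ when all $r_j=r$.

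If $\psi(r,a)$ is affine in $r$ and in $a$, its *contraction* is $\psi(0,0)+\sum_{i=1}^3\partial_{r^i}\partial_{a^i}\psi$. For $f,g$ of degree at most $N$, let $\{f,g\}$ be the number obtained by contracting the $N$ pairs $(r_j,a_j)$ in $\tilde f(r_1,\dots,r_N)\,\tilde g(a_1,\dots,a_N)$. Contraction against $1+a\cdot r_j$ evaluates the variable $a_j$ at $a$. Hence
$$\{(1+a\cdot r)^N,g\}=g(a).\tag{3}$$

**Lemma 1.** *If $f$ has no zero in $B_R$, $g$ has no zero in $B_\varepsilon$, and $R\varepsilon>3$, then $\{f,g\}\neq0$.*

*Proof.* Laguerre's theorem states that if a univariate polynomial $q$ of degree at most $n$ has no zero in a closed disc, then $nq(t)+(t'-t)q'(t)\ne0$ for all $t,t'$ in this disc. The complex line through two points $r,r'\in B_R$ meets $B_R$ in a disc. Therefore
$$\tilde f(r',r,\dots,r)=f(r)+N^{-1}(r'-r)\cdot\nabla f(r)\neq0 .$$
As a function of $r$, this is a polynomial of degree at most $N-1$ with polarization $\tilde f(r',\cdot)$. By induction, $\tilde f$ has no zero in $B_R^N$. In the same way, $\tilde g$ has no zero in $B_\varepsilon^N$.

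Next, let $\psi(r,a)$ be affine in each variable, with no zero in $B_R\times B_\varepsilon$, and let $\mathbf e_i$ be a coordinate vector. The polynomial $t\mapsto\psi(tR\mathbf e_i,t\varepsilon\mathbf e_i)$ has degree at most two and no zero in the closed unit disc. Comparing its extreme coefficients gives $R\varepsilon|\partial_{r^i}\partial_{a^i}\psi|\le|\psi(0,0)|$. Since $R\varepsilon>3$, the contraction of $\psi$ is not zero. We apply this to the $N$ pairs in turn, the remaining variables being fixed in their balls. ∎

Let $g_\Omega$ be the Taylor polynomial of degree $N$, at $a=0$, of
$$G_\Omega(a)=(1-a\cdot a)^{N+1}(1-a\cdot\Omega)^{-N-2}.$$
Its coefficients are polynomials in $\Omega$ of degree at most $N$.

**Lemma 2.** *For all $a\in\mathbb C^3$,*
$$(I+a\cdot\sigma)^{\otimes N}\big|_{\mathcal H_S}=(N+1)\int_{\mathbb S^2} g_\Omega(a)\,p(\Omega)\,d\Omega.\tag{4}$$
*Moreover, $g_\Omega$ has no zero in $B_{1/20}$ for any $\Omega\in B_2$.*

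*Proof.* We first prove (4) with $G_\Omega$ in place of $g_\Omega$, for real $a$ with $|a|<1$. By rotation, we may take $a=b\,\mathbf e_3$. Both sides are then diagonal in the eigenbasis of $S^3$. On the state with $k$ down spins, the right side equals
$$(N+1)\binom Nk(1-b^2)^{N+1}\int_0^1\frac{u^{N-k}(1-u)^k\,du}{\big((1-b)u+(1+b)(1-u)\big)^{N+2}}
=\frac{(1-b^2)^{N+1}}{(1-b)^{N-k+1}(1+b)^{k+1}},$$
by the beta integral. This is $(1+b)^{N-k}(1-b)^k$, as required. The left side of (4) is a polynomial of degree at most $N$ in $a$, so $G_\Omega$ may be replaced by $g_\Omega$.

Now let $\Omega\in B_2$ and let $\mathbf e\in\mathbb C^3$ be a unit vector. For $|t|\le1/4$ we have $|G_\Omega(t\mathbf e)|\le2(17/8)^{N+1}$. For $|t|\le1/20$, Cauchy's estimates then give
$$|G_\Omega(t\mathbf e)-g_\Omega(t\mathbf e)|\le\tfrac52\big(\tfrac{17}{40}\big)^{N+1},\qquad\text{while}\qquad|G_\Omega(t\mathbf e)|\ge\tfrac{10}{11}\big(\tfrac9{10}\big)^{N+1}.$$
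The ratio of these two bounds is at most $\frac{11}4(\frac{17}{36})^2<1$. ∎

**Proposition 1.** *Let $A$ act on $((\mathbb C^2)^{\otimes N})^{\otimes\Lambda}$ and commute with the permutations of qubits within each site. Suppose that*
$$F_A(r)=\operatorname{tr}\Big(A\bigotimes_xp(r_x)\Big)$$
*has no zero in $B_{64}^\Lambda$. Then the upper symbol of the restriction of $A$ to $\mathcal H_S^{\otimes\Lambda}$ extends to a polynomial, of degree at most $N$ in each $\Omega_x$, with no zero in $B_2^\Lambda$.*

*Proof.* Set $\mathcal L_\Omega f=\{f,g_\Omega\}$, and consider first a single site. For $A=(I+a\cdot\sigma)^{\otimes N}$ we have $F_A(r)=(1+a\cdot r)^N$. By (3) and (4), identity (1) holds with $[A](\Omega)=\mathcal L_\Omega F_A$. These operators span the permutation-invariant ones, so the formula holds for all of them.

In particular, every operator on $\mathcal H_S$ has a symbol of degree at most $N$. Such symbols form a space of dimension $(N+1)^2=\dim\operatorname{End}\mathcal H_S$, so the symbol is unique. Taking tensor products gives, for any $\Lambda$,
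$$[A](\Omega)=\Big(\bigotimes_x\mathcal L_{\Omega_x}\Big)F_A.\tag{5}$$
We apply the functionals in (5) one site at a time, keeping the other variables fixed in $B_{64}$. Since $64/20>3$, Lemmas 1 and 2 show that no step creates a zero. ∎

### 3.2 Proof of Theorem 1

Let $\hat H$ be obtained from $H$ by replacing each $s_x^i$ with $N^{-1}\sum_j\sigma^i_{x,j}$. It commutes with the permutations within each site, and its restriction is $H$. Expanding the products gives $\hat H=\sum_bc_bQ_b$. Here $b$ consists of a word $\alpha$ and a choice of one qubit for each letter, $c_b=h_\alpha N^{-|\alpha|}$, and $Q_b$ is a product of Pauli matrices on the set $Y_b$ of chosen qubits.

Let $\beta$ be complex with $|\beta|\le\beta_*:=S/\|h\|$. For every qubit $v$,
$$\sum_{b:\,v\in Y_b}|\beta c_b|\,256^{|Y_b|}\le\frac{|\beta|\,\|h\|}N\le\frac12.\tag{6}$$

**Polymer expansion.** Fix $r\in B_{64}^\Lambda$ and set $\varphi(Q)=\operatorname{tr}(Q\bigotimes_xp(r_x))$. This functional factorizes over disjoint sets of qubits, and $|\varphi(Q)|\le64^{|Y|}$ if $Q$ is a product of Pauli matrices on $Y$.

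For a set $\mathcal B$ of indices, let $Y(\mathcal B)=\bigcup_{b\in\mathcal B}Y_b$. Let $W_{\mathcal B}$ be the sum of the terms of the Taylor series of $e^{-\beta\hat H}$ in which exactly the indices of $\mathcal B$ occur. Then
$$|\varphi(W_{\mathcal B})|\le64^{|Y(\mathcal B)|}\prod_{b\in\mathcal B}\big(e^{|\beta c_b|}-1\big).$$
Call two indices adjacent when their sets $Y_b$ meet. The operator $W_{\mathcal B}$ factorizes over the connected components of $\mathcal B$. Thus $\varphi(e^{-\beta\hat H})$ is the partition function of Lemma 5, with weights
$$w(Y)=\sum_{\mathcal B\text{ connected},\ Y(\mathcal B)=Y}\varphi(W_{\mathcal B}).$$

Put $\theta_b=(e^{|\beta c_b|}-1)128^{|Y_b|}$. By (6) and convexity,
$$\sum_{b:\,v\in Y_b}\theta_b2^{|Y_b|}\le e^{1/2}-1<\log2 .$$
Let $\Sigma_k$ be the maximum over $v$ of the sum of $\prod_{b\in\mathcal B}\theta_b$ over connected $\mathcal B$ with $|\mathcal B|\le k$ and $v\in Y(\mathcal B)$. Such a set consists of the indices whose sets contain $v$, together with smaller connected sets attached to distinct qubits of these indices. Hence
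$$1+\Sigma_k\le\max_v\prod_{b:\,v\in Y_b}\big(1+\theta_b(1+\Sigma_{k-1})^{|Y_b|}\big).$$
Starting from $\Sigma_0=0$, induction gives $\Sigma_k\le1$ for all $k$. It follows that $\sum_{Y\ni v}|w(Y)|2^{|Y|}\le1$, and Lemma 5 gives $\varphi(e^{-\beta\hat H})\ne0$.

**Positivity.** By Proposition 1, the polynomial $P_\beta$ defined by (5) has no zero in $B_2^\Lambda$ for $|\beta|\le\beta_*$. It is analytic in $\beta$, and $P_0=1$. For real $\beta$ it is real on $(\mathbb S^2)^\Lambda$, by self-adjointness and uniqueness of the symbol. It is therefore positive there.

**Proof of (2).** Let $x$ be the site at which $\Omega$ and $\Omega'$ differ. Replacing $\Omega_x$ by $t\Omega_x$ in $P_\beta$ gives a polynomial in $t$ of degree at most $N$ with no zero in $|t|\le2$. Its logarithm therefore varies by at most $N\log2$ between $t=0$ and $t=1$. The same holds for $\Omega'$, with the same value at $t=0$.

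Consequently the analytic function $u(\beta)=\log(P_\beta(\Omega)/P_\beta(\Omega'))$, with $u(0)=0$, is bounded by $4S\log2$ on $|\beta|\le\beta_*$. We have $u'(0)=[H](\Omega')-[H](\Omega)$. For $|\beta|\le\beta_*/2$, Cauchy's estimates give $|u(\beta)-\beta u'(0)|\le8S\log2\,|\beta/\beta_*|^2$, which implies (2). ∎

## 4. Proof of the approximation result

### 4.1 Positive Gaussian deconvolution

**Proposition 2.** *Let $K\ge1$ be an integer, and let $\Psi(t)=\sum_{\alpha\neq0}\Psi_\alpha t^\alpha$ be a real polynomial in any finite number of variables such that*
$$\max_j\sum_\alpha\alpha_j|\Psi_\alpha|(20\sqrt K)^{|\alpha|}\le K.\tag{7}$$
*Then there is a finitely supported random vector $\xi$ such that $\mathbb E e^{t\cdot\xi}$ and $e^{t\cdot t/2+\Psi(t)}$ have the same coefficient of $t^\alpha$ whenever $\max_j\alpha_j\le K$.*

*Proof.* Let $\gamma$ be the Gauss quadrature rule with $K+1$ nodes for the standard normal law. It is a probability measure, exact up to degree $2K+1$. Its nodes lie in $[-2\sqrt K,2\sqrt K]$, being the eigenvalues of the Jacobi matrix with off-diagonal entries $1,\sqrt2,\dots,\sqrt K$.

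Define the Hermite polynomials by $e^{\xi t-t^2/2}=\sum_k\mathrm{He}_k(\xi)t^k/k!$. For $k\le K$, exactness gives
$$\int\mathrm{He}_k(\xi)e^{t\xi}\,d\gamma(\xi)=t^ke^{t^2/2}\pmod{t^{K+1}}.$$
Write $e^\Psi=\sum_\alpha c_\alpha t^\alpha$ and set
$$q(\xi)=\sum_{\max_j\alpha_j\le K}c_\alpha\prod_j\mathrm{He}_{\alpha_j}(\xi_j).$$
The signed measure with density $q$ with respect to the product of copies of $\gamma$ has mass one and the required moments. It remains to show that $q>0$ at the nodes.

Fix a node $\xi_j$. The modulus of $e^{\xi_jt-t^2/2}$ is at most $e^{9K/8}$ for $|t|\le\sqrt K/2$, and at least $e^{-0.205K}$ for $|t|\le\sqrt K/10$. On the smaller disc, the Taylor remainder after degree $K$ is at most $e^{9K/8}5^{-K}/4<e^{-0.205K}$. The Taylor polynomial thus has no zero there, and
$$\sum_{k\le K}\mathrm{He}_k(\xi_j)\frac{t^k}{k!}=\prod_{i=1}^K(1+r_{ji}t),\qquad|r_{ji}|\le\frac{10}{\sqrt K}.$$

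Introduce commuting variables $\zeta_{ji}$ with $\zeta_{ji}^2=0$, and substitute $t_j=\sum_ir_{ji}\zeta_{ji}$. The sum of the coefficients of $t_j^k$ is then $\mathrm{He}_k(\xi_j)$ if $k\le K$, and zero otherwise. So $q(\xi)$ is the sum of the coefficients of
$$e^{\Psi}=\prod_Y\big(1+w(Y)\zeta^Y\big),\qquad w(Y)=\alpha!\,\Psi_\alpha\prod_{(j,i)\in Y}r_{ji}.$$
Here $Y$ runs over the nonempty sets of pairs $(j,i)$, and $\alpha_j$ counts the pairs of $Y$ with first entry $j$. This sum is the partition function of Lemma 5.

At most $(\alpha_j/K)K^{|\alpha|}/\alpha!$ sets of type $\alpha$ contain a given pair $(j,i)$. Condition (7) therefore implies the hypothesis of Lemma 5, and $q(\xi)\neq0$. The same is true for $\theta\Psi$, $0\le\theta\le1$. Since $q(\xi)$ is real, continuous in $\theta$, and equal to $1$ at $\theta=0$, it is positive. ∎

Let $\Pi$ be the projection onto $\{n_x\le M\text{ for all }x\}$, where $M\geq1$ is an integer. To a Hermitian matrix $A$ in the occupation basis we attach the formal series
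$$\mathcal K_A(z,w)=\sum_{\eta,\eta'}\langle\eta|A|\eta'\rangle\frac{z^\eta w^{\eta'}}{\sqrt{\eta!\,\eta'!}}.$$
Assume that its constant term is $1$. Let $\Phi$ be the part of $\log\mathcal K_A-z\cdot w$ of degree at most $M$ in each variable, and set
$$\varrho=40\sqrt M,\qquad\|\Phi\|=\max_x\sum_{\eta,\eta'}(\eta_x+\eta'_x)\,|\Phi_{\eta\eta'}|\,\varrho^{|\eta|+|\eta'|}.$$

**Lemma 3.** *If $\|\Phi\|\le\varrho^2/800$, then $\Pi A\Pi$ is a finite positive combination of operators $\Pi|e_\phi\rangle\langle e_\phi|\Pi$.*

*Proof.* Substitute $z=(t-it')/\sqrt2$, $w=(t+it')/\sqrt2$ and $\phi=(\xi+i\xi')/\sqrt2$. Then $z\cdot w=(t\cdot t+t'\cdot t')/2$, and the series attached to $|e_\phi\rangle\langle e_\phi|$ is
$$e^{z\cdot\phi+w\cdot\bar\phi}=e^{t\cdot\xi+t'\cdot\xi'}.$$
Since $A$ is Hermitian, $\Phi$ becomes a real polynomial $\Psi(t,t')$. The moduli of the coefficients of each substituted linear form sum to $\sqrt2$, so (7) holds with $K=2M$.

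By Proposition 2, the series $\mathbb E e^{z\cdot\phi+w\cdot\bar\phi}$ and $e^{z\cdot w+\Phi}$ differ only by monomials of degree greater than $2M$ in some pair $(z_x,w_x)$. Hence $\mathbb E e^{z\cdot\phi+w\cdot\bar\phi}$ and $\mathcal K_A$ have the same coefficients of degree at most $M$ in each variable. ∎

### 4.2 The truncated Gibbs operator

**Lemma 4.** *There is an absolute constant $c_1\in(0,1)$ such that, for $\beta\le\beta_0$, the conclusion of Lemma 3 holds in each of the following cases:*

*(i) $A=e^{-\beta H}$ and $M=\lfloor c_1/(\beta U)\rfloor$;*

*(ii) $A=e^{\beta V/2}e^{-\beta H}e^{\beta V/2}$ and $M=\lfloor c_1\ell/(\beta U)\rfloor$.*

*Proof.* The chemical potential only rescales $\phi$ in (i) and cancels in (ii), so we take $\mu=0$. Let $\nu$ be the measure on paths $\omega:[0,\beta]\to\Lambda$ that gives weight $J^k\,dt_1\cdots dt_k$ to a path jumping along edges at times $t_1<\dots<t_k$. Each constant path has mass $1$. The other paths are called *moving*. For each $t$ and $y$, the moving paths with $\omega(t)=y$ have total mass at most $\delta=e^{\beta J\Delta}-1$. We may assume $\delta\le1$.

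The Feynman–Kac formula (Ginibre, 1971) gives
$$\mathcal K_A=\sum_{n\ge0}\frac1{n!}\int\prod_{i=1}^n\nu(d\omega_i)\,z_{\omega_i(0)}w_{\omega_i(\beta)}\prod_{i<j}e^{-v_{ij}},\qquad v_{ij}=v(\omega_i,\omega_j).$$
In case (i), $v(\omega,\omega')=U\int_0^\beta\mathbf 1_{\omega(t)=\omega'(t)}\,dt$. In case (ii), we subtract from this quantity
$$\frac{\beta U}2\big(\mathbf 1_{\omega(0)=\omega'(0)}+\mathbf 1_{\omega(\beta)=\omega'(\beta)}\big).$$
In both cases, $\int|v(\omega,\omega')|\,\nu(d\omega')$ is at most $2\beta U$ over constant paths and at most $2\beta U\delta$ over moving paths.

By Mayer's formula, the formal logarithm of $\mathcal K_A$ is the same series over $n\ge1$, with $\prod e^{-v_{ij}}$ replaced by
$$u_n=\sum_{G\text{ connected}}\ \prod_{ij\in G}(e^{-v_{ij}}-1).$$
The identity of Penrose (1967) writes $u_n$ as a sum over trees $\tau$ on $\{1,\dots,n\}$ of $\prod_{ij\in\tau}(e^{-v_{ij}}-1)\prod_{ij\in R(\tau)}e^{-v_{ij}}$, where $R(\tau)$ is a set of edges disjoint from $\tau$. With $v^-=\max(-v,0)$, it follows that
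$$|u_n|\le\exp\Big(\sum_{i<j}v_{ij}^-\Big)\sum_\tau\prod_{ij\in\tau}|v_{ij}|.\tag{8}$$

The constant paths with $n=1$ contribute exactly $z\cdot w$. To bound $\|\Phi\|$, we account for the factor $\eta_x+\eta'_x$ by fixing one of the $2n$ endpoints at $x$, and we integrate each tree from its leaves. Put $\kappa=2\beta U\varrho^2=3200\,\beta UM$.

**Case (i).** Here $v\ge0$. Cayley's formula and $n^{n-1}/n!\le e^{n-1}$ give
$$\frac{\|\Phi\|}{\varrho^2}\le2\delta+\sum_{n\ge2}\frac{2n\,n^{n-2}}{n!}(1+\delta)^n\kappa^{n-1}\le2\delta+4\sum_{n\ge2}(2e\kappa)^{n-1}.$$
This is at most $1/800$ when $c_1$ and $\beta$ are small.

**Case (ii).** Here $v$ vanishes between constant paths. In a configuration contributing to $\Phi$, at most $M$ paths start at each site and at most $M$ end there. If $m$ paths are moving, we thus have $\sum v^-_{ij}\le\beta UMm$.

Let $p=n-m$. Only terms with $m\ge1$ and trees with no edge between two constant paths contribute. By the matrix-tree theorem, there are $n^{m-1}m^{p-1}$ such trees. Put $\delta'=\delta e^{\beta UM}$. Using $n^m/m!\le e^n$, we obtain
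$$\frac{\|\Phi\|}{\varrho^2}\le\sum_{m\ge1,\,p\ge0}\frac{2n\,n^{m-1}m^{p-1}}{m!\,p!}\,\kappa^{n-1}\delta'^{\,m}\le\frac2\kappa\sum_{m\ge1}\big(e\kappa\,\delta'e^{e\kappa}\big)^m.$$
For small $c_1$ we have $\kappa\le\ell$ and $\delta'e^{e\kappa}\le C\beta^{1/2}$. The right side is therefore $o(1)$. ∎

### 4.3 Proof of Theorem 2

Let $M$ be as in either case of Lemma 4. We write $\mathbb P$ for the law of the occupation numbers under $\rho_\beta$. By Lemma 6,
$$\epsilon:=\sum_x\mathbb P(n_x\ge M/4)\le|\Lambda|\exp\big(-\beta UM^2/32+o(1/\beta)\big).$$
We may assume $\epsilon\le1/2$, since otherwise the claimed bound is trivial after decreasing $c$. By the gentle measurement inequality (Winter, 1999), the state $\tilde\rho=\Pi\rho_\beta\Pi/\operatorname{tr}(\Pi\rho_\beta)$ satisfies $\|\rho_\beta-\tilde\rho\|_1\le C\sqrt\epsilon$.

In case (ii), Lemma 4 shows that $\tilde\rho$ is a mixture of the normalized product vectors $e^{-\beta V/2}\Pi e_\phi$. It is therefore separable, which proves the bound on $d_{\rm sep}$.

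In case (i), $\tilde\rho$ is a mixture of the normalized vectors $\Pi e_\phi$. In such a vector, $n_x$ is a Poisson variable of parameter $|\phi_x|^2$ conditioned on $n_x\le M$. This law is stochastically increasing in the parameter. If $|\phi_x|^2>M/2$ and $M$ is large, it gives probability at least $1/2$ to $\{n_x\ge M/4\}$. Hence the points $\phi$ with $\max_x|\phi_x|^2>M/2$ have total weight at most $4\epsilon$.

For the other points, the Poisson tail bound shows that the normalized vectors $\Pi e_\phi$ and $e_\phi$ define states at distance at most $2(|\Lambda|e^{-cM})^{1/2}$. Consequently
$$d_{\rm cl}(\rho_\beta)\le C\sqrt\epsilon+8\epsilon+2\big(|\Lambda|e^{-cM}\big)^{1/2},$$
which proves the first bound. ∎

## 5. Proof of the lower bounds

### 5.1 The antiferromagnet

We use the susceptibility witness of Wieśniak et al. (2005). Let $\mathbf S_\Lambda=\sum_x\mathbf S_x$. In a product state, the variances of its three components sum to
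$$\sum_x\big(S(S+1)-|\langle\mathbf S_x\rangle|^2\big)\ge S|\Lambda|.$$
So every separable state satisfies $\langle\mathbf S_\Lambda^2\rangle\ge S|\Lambda|$.

The infrared bound of Dyson et al. (1978) states that the Duhamel two-point function of $|\Lambda|^{-1/2}\sum_xe^{ip\cdot x}S^3_x$ is at most $\big(2\beta\sum_{i=1}^d(1+\cos p_i)\big)^{-1}$. At $p=0$ this operator commutes with $H$, so the bound reads $\langle(S_\Lambda^3)^2\rangle\le|\Lambda|/(4d\beta)$. By rotation invariance, $\langle\mathbf S_\Lambda^2\rangle\le3|\Lambda|/(4d\beta)$. This proves Theorem 3(a). ∎

### 5.2 Distance to classical states

In a classical state, the law $(q_k)$ of $n_x$ is a mixture of Poisson laws. Jensen's inequality gives
$$q_k^2\le\binom{2k}kq_{2k}\le4^kq_{2k}.$$
Take $k=\lceil2/(\beta U)\rceil$. By Lemma 6,
$$\mathbb P(n_x=k)\ge e^{-(2+o(1))/(\beta U)},\qquad\mathbb P(n_x=2k)\le e^{-(8-o(1))/(\beta U)}.$$
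If the marginal at $x$ were within $e^{-7/(\beta U)}$ of a classical state, these inequalities would give $4+o(1)\ge7-2\log4$. This is false for small $\beta$, because $7-2\log 4>4.2$. ∎

### 5.3 Distance to separable states

Every separable state $\sigma$ of two modes satisfies
$$|\langle j+k,0|\sigma|j,k\rangle|^2\le\langle j,0|\sigma|j,0\rangle\,\langle j+k,k|\sigma|j+k,k\rangle.\tag{9}$$
Indeed, equality holds for product vectors, and the Cauchy–Schwarz inequality handles mixtures. This is a case of the criterion of Peres (1996).

Let $xy$ be an edge, let $d$ be the degree of $x$, and let $B$ consist of $x$ and its neighbours. Put
$$L=\lceil\ell/(\beta U)\rceil,\qquad\mathcal E=\ell^2/(\beta U).$$
We test (9) on the marginal $\rho_{xy}$, with $j=(d+2)L$ and $k=L$.

**Diagonal entries.** For $0\le\theta\le2$, set $s_x=(\theta+2)\ell$, set $s_u=\theta\ell$ on the neighbours of $x$, and set $s=0$ elsewhere. Then $|s_u-s_v|\le2\ell$ on every edge, so Lemma 6 applies. Markov's inequality gives
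$$\mathbb P(n_x=aL,\,n_y=bL)\le\exp\Big(-\mathcal E\Big[2a-2+\theta(a+b-2)-\frac{d+1}2\theta^2-o(1)\Big]\Big).$$
We choose $\theta=(a+b-2)/(d+1)$, for $(a,b)=(d+2,0)$ and for $(a,b)=(d+3,1)$. The two diagonal entries in (9) are then at most $e^{-(I_\pm-o(1))\mathcal E}$, where
$$I_-=2d+2+\frac{d^2}{2(d+1)},\qquad I_+=2d+4+\frac{(d+2)^2}{2(d+1)}.$$
In particular,
$$I_-+I_+=5d+7+\frac1{d+1}.\tag{10}$$

**Off-diagonal entry.** Since $J>0$, all terms in the Dyson expansion of $e^{-\beta H}$ in the hopping are nonnegative in the occupation basis. We delete every edge that meets $B$ but does not contain $x$. In the partial trace, we keep only the configurations that vanish on $B\setminus\{x,y\}$. With $Z'$ as in Lemma 6, this gives
$$\langle j+k,0|\rho_{xy}|j,k\rangle\ge\frac{Z'}Z\,\langle\eta|e^{-\beta H_*}|\eta'\rangle,\qquad\frac{Z'}Z\ge e^{-C\ell}.$$
Here $H_*$ is the Hamiltonian of the star centred at $x$. The configuration $\eta$ has $(d+3)L$ particles at $x$, while $\eta'$ has $(d+2)L$ at $x$ and $L$ at $y$.

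Let $\eta^*$ have $3L$ particles at $x$ and $L$ at each neighbour. We split $\beta$ into times $\tau$, $\beta-2\tau$, $\tau$, with $\tau=\beta/\ell$, and keep only $\eta^*$ at the two intermediate times. The middle factor is at least
$$e^{-(\beta-2\tau)V(\eta^*)}=e^{-((9+d)/2+o(1))\mathcal E}.$$

In this particle number sector, $\tau V\le C\tau L^2=o(\mathcal E)$. Moving $L$ particles from $x$ to an empty neighbour $u$ through the term $(\tau Ja_u^*a_x)^L/L!$ contributes at least $(\tau J)^L=e^{-(1+o(1))\mathcal E}$. It takes $d$ such moves to go from $\eta$ to $\eta^*$, and $d-1$ to go from $\eta'$ to $\eta^*$. Altogether,
$$\langle j+k,0|\rho_{xy}|j,k\rangle\ge\exp\Big(-\Big[\frac{5d+7}2+o(1)\Big]\mathcal E\Big).\tag{11}$$

If a state $\sigma$ is within $e^{-(5d+8)\mathcal E}$ of $\rho_{xy}$, its three entries obey the same estimates. By (10) and (11), it then violates (9) for small $\beta$. Since partial traces contract the trace norm, Theorem 3(b) follows. ∎

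## 6. Conclusion

Gibbs states of spin-$S$ systems have been shown to be exact mixtures of coherent states up to inverse temperatures of the optimal order $S$, in every volume. For the Bose–Hubbard model, the logarithms of the distances to classical and to separable states have been determined up to constants, for all volumes $|\Lambda|\le e^{c/\beta}$.

The optimal constants remain unknown. It would also be interesting to remove the factor $|\Lambda|$ from Theorem 2 for local marginals, and to extend Proposition 1 to coherent states of other compact Lie groups.

## Appendix A. Technical results

### A.1 A nonvanishing criterion

The following lemma is standard. We recall its inductive proof, in the manner of Dobrushin (1996).

**Lemma 5.** *Let $w(Y)\in\mathbb C$ be given for the nonempty subsets $Y$ of a finite set, with $\sum_{Y\ni v}|w(Y)|2^{|Y|}\le1$ for every $v$. Then the sum of $\prod_iw(Y_i)$ over all families $\{Y_i\}$ of disjoint sets is not zero.*

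*Proof.* Let $\Xi(X)$ be this sum restricted to subsets of $X$, so that $\Xi(\emptyset)=1$. For $v\in X$,
$$\Xi(X)=\Xi(X\setminus v)+\sum_{v\in Y\subset X}w(Y)\,\Xi(X\setminus Y).$$
We show by induction on $|X|$ that $|\Xi(X)|\ge|\Xi(X\setminus v)|/2$. The induction hypothesis gives $|\Xi(X\setminus Y)|\le2^{|Y|-1}|\Xi(X\setminus v)|$. The last sum is thus at most $|\Xi(X\setminus v)|/2$ in modulus. ∎

### A.2 Occupation numbers

**Lemma 6.** *Let $\beta\le\beta_0$, let $B\subset\Lambda$ have at most $\Delta+1$ sites, and let $Z'$ be the partition function of the graph with $B$ removed. Then $Z'\le Z\le e^{C\ell}Z'$.*

*Let $s\ge0$ be a function on $\Lambda$ vanishing outside $B$, and suppose that $\lambda:=\beta\max_{uv\in E}\cosh((s_u-s_v)/2)\le1$. Then*
$$\log\langle e^{s\cdot n}\rangle\le\sum_u\frac{s_u^2}{2\beta U}+\frac{C\lambda(1+\max s)}\beta+C\ell.\tag{12}$$

*Finally, uniformly in $0\le k\le\ell/(\beta U)$,*
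$$\mathbb P(n_x\ge k)\le e^{-\beta Uk^2/2+o(1/\beta)},$$
*and, for integer $k$ in this range, $\mathbb P(n_x=k)\ge e^{-\beta Uk^2/2-o(1/\beta)}$.*

*Proof.* Put $f=s\cdot n$, and work first in a sector of fixed total particle number. The matrix $Y(t)=e^{tf}e^{-(t+1/2)\beta H}e^{f/2}$ solves
$$Y'=A(t)Y,\qquad Y(-1/2)=I,\qquad A(t)=f-\beta e^{tf}He^{-tf}.$$
Thus $Y(1/2)$ is a limit of products of $m$ factors $e^{A(t_i)/m}$. We apply Hölder's inequality for Schatten norms to these products. By the Lie product formula, $\|e^{A/m}\|_m^m\to\operatorname{tr}e^{\operatorname{Re}A}$, where $\operatorname{Re}A=(A+A^*)/2$. Jensen's inequality and summation over sectors then give
$$\operatorname{tr}(e^fe^{-\beta H})\le\int_{-1/2}^{1/2}\operatorname{tr}e^{\operatorname{Re}A(t)}\,dt.$$

In $\operatorname{Re}A(t)$, the hopping on an edge $uv$ is multiplied by $\cosh(t(s_u-s_v))$. On the edges meeting $B$, we use $a_u^*a_v+a_v^*a_u\le n_u+n_v$. Since $\beta\le\lambda$, this yields
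$$\operatorname{Re}A(t)\le\sum_{u\in B}\Big((s_u+C\lambda)n_u-\frac{\beta U}2n_u^2\Big)-G,\qquad G=\beta H'-C\lambda\sum_{v\in\partial B}n_v.$$
Here $H'$ is the Hamiltonian on $\Lambda\setminus B$, and $\partial B$ is the set of outer neighbours of $B$. Each site $u\in B$ contributes to the trace a factor at most
$$\big(1+\sqrt{2\pi/(\beta U)}\big)\,e^{(s_u+C\lambda)^2/(2\beta U)}.$$
By convexity, $\log\operatorname{tr}e^{-G}\le\log Z'+C\lambda q$, where $q$ is the largest mean occupation in the state proportional to $e^{-G}$.

To bound $q$, let $v$ be a site where it is attained, and compare this state with the one obtained by emptying $v$. By the Gibbs variational principle and subadditivity of entropy, the mean of the terms of $G$ involving $v$ is at most the entropy of the marginal at $v$. That entropy is at most $1+q$, while the mean is at least $\beta Uq^2/2-Cq$. Hence $q\le C/\beta$.

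We have shown that $\log(\operatorname{tr}(e^fe^{-\beta H})/Z')$ is bounded by the right side of (12). Taking $s=0$ gives $Z\le e^{C\ell}Z'$. Peierls' inequality, applied to the subspace where $B$ is empty, gives $Z\ge Z'$. This proves (12).

For the last claims, take $B=\{x\}$ and $s_x=\beta Uk\le\ell$, so that $\lambda\le\beta^{1/2}$. The upper bound follows from (12) and Markov's inequality. Peierls' inequality on the subspace $\{n_x=k\}$ gives
$$\mathbb P(n_x=k)\ge\frac{Z'}Z\,e^{-\beta(Uk(k-1)/2-\mu k)},$$
which implies the lower bound. ∎

## References

Ammari, Z., Farhat, S., and Petrat, S. (2024). Expansion of the many-body quantum Gibbs state of the Bose–Hubbard model on a finite graph. arXiv:2405.04055.

Anders, J. and Winter, A. (2008). Entanglement and separability of quantum harmonic oscillator systems at finite temperature. *Quantum Inf. Comput.*, 8:245–262.

Asano, T. (1970). Theorems on the partition functions of the Heisenberg ferromagnets. *J. Phys. Soc. Japan*, 29:350–359.

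Bakshi, A., Liu, A., Moitra, A., and Tang, E. (2024). High-temperature Gibbs states are unentangled and efficiently preparable. arXiv:2403.16850.

Biskup, M., Chayes, L., and Starr, S. (2007). Quantum spin systems at positive temperature. *Comm. Math. Phys.*, 269:611–657.

Dobrushin, R. L. (1996). Estimates of semi-invariants for the Ising model at low temperatures. *Amer. Math. Soc. Transl. Ser. 2*, 177:59–81.

Drago, N., Pettinari, L., and van de Ven, C. J. F. (2024). Classical and quantum KMS states on spin lattice systems. arXiv:2406.12342.

Dyson, F. J., Lieb, E. H., and Simon, B. (1978). Phase transitions in quantum spin systems with isotropic and nonisotropic interactions. *J. Stat. Phys.*, 18:335–383.

Ghosal, S. and van der Vaart, A. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.*, 29:1233–1263.

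Ginibre, J. (1971). Some applications of functional integration in statistical mechanics. In *Statistical Mechanics and Quantum Field Theory*. Gordon and Breach.

Giraud, O., Braun, P., and Braun, D. (2008). Classicality of spin states. arXiv:0805.2592.

Hao, X. and Zhu, S. (2005). Entanglement in a spin-$s$ antiferromagnetic Heisenberg chain. *Phys. Rev. A*, 72:042306.

Hörmander, L. (1954). On a theorem of Grace. *Math. Scand.*, 2:55–64.

Kiani, B. T. (2026). Sharp universal death of entanglement threshold for Pauli Hamiltonians. arXiv:2609.30149.

Kim, A. D., Yang, T. H., and Lee, J. Y. (2026). High-temperature Gibbs states are uniformly Markovian and trivial. arXiv:2611.26626.

Kruijer, W., Rousseau, J., and van der Vaart, A. (2010). Adaptive Bayesian density estimation with location-scale mixtures. *Electron. J. Stat.*, 4:1225–1257.

Lieb, E. H. (1973). The classical limit of quantum spin systems. *Comm. Math. Phys.*, 31:327–340.

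Mathé, J., Li, N. K. H., Bakhshinezhad, P., and Vitagliano, G. (2026). Thermal entanglement and out-of-equilibrium thermodynamics in 1D Bose gases. arXiv:2604.01157.

Penrose, O. (1967). Convergence of fugacity expansions for classical systems. In *Statistical Mechanics: Foundations and Applications*. Benjamin.

Peres, A. (1996). Separability criterion for density matrices. *Phys. Rev. Lett.*, 77:1413–1415.

Putterman, H., Zlokapa, A., and Cotler, J. (2026). When quantum thermal states look classical. arXiv:2607.28536.

Ramkumar, A., Cai, Y., Tong, Y., and Jiang, J. (2025). High-temperature fermionic Gibbs states are mixtures of Gaussian states. arXiv:2505.09730.

Tong, X.-H., Kuwahara, T., and Gong, Z. (2024). Clustering theorem for Bose–Hubbard class Gibbs states. arXiv:2411.10759.

Wieśniak, M., Vedral, V., and Brukner, Č. (2005). Magnetic susceptibility as a macroscopic entanglement witness. *New J. Phys.*, 7:258.

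Winter, A. (1999). Coding theorem and strong converse for quantum channels. *IEEE Trans. Inform. Theory*, 45:2481–2485.

Wong, B., Bravyi, S., Gosset, D., and Liu, Y. (2026). Lee-Yang tensors and Hamiltonian complexity. arXiv:2602.03605.
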